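\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Inc}{\mathcal{I}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\RSK}{RSK}

\title[RSK and jeu de taquin without independence]{Robinson-Schensted-Knuth algorithm\\ and jeu de taquin without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recording tableau of an infinite word with i.i.d.\ letters determines the word (Romik and \'Sniady; \'Sniady). We show that independence is not needed. For every stationary ergodic word over the jeu de taquin alphabet whose next letter has a density given the past, $\RSK$ is an isomorphism between the shift and jeu de taquin. The limit shape, the directions of the jeu de taquin paths and the inverse map are the same as for independent letters. We also invert $\RSK$ on an explicit class of individual sequences, defined by a bound on monotone subsequences. Both results come from an elementary inequality for finite words.
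\end{abstract}

\maketitle

\section{Introduction}

Here we fix only what is needed to state the results. The remaining conventions are in Section~\ref{sec:prelim}.

\subsection{Infinite words and infinite tableaux}
The Robinson-Schensted-Knuth algorithm turns an infinite word $w=(w_1,w_2,\dots)$ into an infinite Young tableau $T=\RSK(w)$, its \emph{recording tableau}. The insertion tableau, which is needed to invert the algorithm for finite words, disappears in the limit. We ask whether any information disappears with it.

We use the \emph{jeu de taquin alphabet} $\J$ of \cite{Sn}:
\[
\underbrace{1<2<3<\cdots}_{\text{row letters}}\;<\;\underbrace{(0,1)}_{\text{neutral letters}}\;<\;\underbrace{\cdots<-3<-2<-1}_{\text{column letters}}.
\]
Fix a point $(\alpha,\beta,\gamma)$ of the Thoma simplex: $\alpha$ and $\beta$ are weakly decreasing non-negative sequences, $\gamma\ge0$, and $\sum\alpha_j+\sum\beta_j+\gamma=1$. Let $\M$ be the measure on $\J$ with mass $\alpha_j$ at $j$, mass $\beta_j$ at $-j$, and constant density $\gamma$ on $(0,1)$. A reader interested only in real sequences may take $\gamma=1$.

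The \emph{jeu de taquin transformation} $J$ removes the corner of a tableau, slides the entries along the \emph{jeu de taquin path}, and subtracts $1$ from each entry. It corresponds to the shift $S$ on words:
\begin{equation}\label{eq:factor}
J\circ\RSK=\RSK\circ S .
\end{equation}
For $t\le n$, the $\RSK$ shapes of $w_t\cdots w_n$ and $w_{t+1}\cdots w_n$ differ by one box. We denote it by $\q_t(n)=(x_t(n),y_t(n))$, with the column listed first and the row second. As $n$ grows, $\q_t(n)$ runs along the jeu de taquin path of $J^{t-1}(T)$. In particular it depends only on $T$.

\subsection{$\RSK$ as an isomorphism}
For i.i.d.\ letters with law $\M$, Kerov and Vershik \cite{KV} showed that $T$ is distributed according to the indecomposable central measure with parameters $(\alpha,\beta,\gamma)$. Romik and \'Sniady \cite{RS} proved for $\gamma=1$, and \'Sniady \cite{Sn} for all parameters, that $T$ then determines the word. Their treatment of neutral letters goes through the representation theory of the symmetric groups. That tool is available because the letters are i.i.d., and it is not available even for a Markov chain.

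Our main result removes this restriction. Let $W=(W_t)_{t\in\mathbb Z}$ be a stationary ergodic sequence in which each letter has law $\M$. We assume:
\begin{itemize}
\item[(AC)] \emph{almost surely, the conditional law of $W_1$ given $W_0,W_{-1},\dots$ is absolutely continuous with respect to $\M$.}
\end{itemize}
No mixing is assumed, and for $\gamma=0$ the condition is vacuous. We write $\RSK(W)$ for $\RSK(W_1,W_2,\dots)$.

\begin{theorem}[$\RSK$ is an isomorphism for dependent letters]\label{thm:iso}
Assume \emph{(AC)}. Then $\RSK$ is an isomorphism between the following two dynamical systems:
\begin{itemize}
\item infinite words, with the law of $(W_1,W_2,\dots)$ and the shift $S$;
\item infinite Young tableaux, with the law of $\RSK(W)$ and the jeu de taquin transformation $J$.
\end{itemize}
\end{theorem}

\subsection{Asymptotes of jeu de taquin paths}
The inverse map does not depend on how the letters are correlated. Let $\Omega$ be the Logan-Shepp-Vershik-Kerov limit shape, a region of area $1$ in the first quadrant. For $z\in(0,1)$ let $\omega(z)=(\omega_x(z),\omega_y(z))$ be the point of its curved boundary such that the segment from the origin to $\omega(z)$ cuts off a sector of area $z$ next to the $x$-axis.

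We will also consider the following strengthening of (AC):
\begin{itemize}
\item[(D)] \emph{$\PP(W_1\in\cdot\mid W_0,W_{-1},\dots)\le M\rho$, where $\rho\ll\M$ is a deterministic finite measure and $M$ is an integrable function of the past.}
\end{itemize}

\begin{theorem}[Universality of jeu de taquin paths]\label{thm:paths}
Assume \emph{(AC)} and let $T=\RSK(W)$.
\begin{enumerate}[label=\emph{(\Alph*)}]
\item Almost surely, the jeu de taquin path of $T$ stabilizes in row $j$ if and only if $W_1=j$.
\item Almost surely, it stabilizes in column $j$ if and only if $W_1=-j$.
\item Let $\gamma>0$. The shape of $W_1\cdots W_n$, scaled by $1/\sqrt{\gamma n}$, converges almost surely to $\Omega$ away from the axes. On the event that $W_1$ is neutral,
\[
\frac{\q_1(n)}{\sqrt{\gamma n}}\longrightarrow\omega(W_1)
\]
in probability. Under \emph{(D)} this convergence is almost sure.
\end{enumerate}
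\end{theorem}

Thus a neutral first letter equals the area of the sector of $\Omega$ below the jeu de taquin path. For i.i.d.\ letters this is \cite[Theorem~7.1]{Sn}, because the coordinate $x-y$ of $\omega(z)$ is the $(1-z)$-quantile of the semicircle law.

\subsection{The inverse of $\RSK$ for individual words}
The reason for invertibility is not probabilistic. For an interval $B$, let $L_K(B)$ be the maximal length of a strictly monotone subsequence of $w_1\cdots w_K$ with all letters in $B$. Let $L_K$ be the same quantity with no restriction on the letters.

An infinite word is \emph{tame} (with respect to $\M$) if every interval $B\subseteq\J$ has asymptotic frequency $\M(B)$, and for each $\epsilon>0$ there is $\delta>0$ such that
\[
\limsup_{K\to\infty}\frac{L_K(B)}{\sqrt K}\le\epsilon\qquad\text{for every interval $B$ with }\M(B)\le\delta .
\]

\begin{theorem}[The inverse of $\RSK$ on tame sequences]\label{thm:tame}
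Let $w$ be a sequence of distinct numbers in $(0,1)$ which is tame with respect to the Lebesgue measure. Then
\begin{equation}\label{eq:inverse}
w_1=\lim_{K\to\infty,\ n/K\to\infty}\ \frac1K\,\#\{t\le K: y_t(n)\le y_1(n)\}.
\end{equation}
In particular $\RSK$ is injective on the set of such sequences.
\end{theorem}

No limit shape is assumed here, and the jeu de taquin paths are not assumed to be straight. The scale $\sqrt K$ in the definition of tameness is the critical one, as the next result shows.

\begin{proposition}[A bound of order $\sqrt K$ is not enough]\label{prop:sharp}
There is an equidistributed sequence $v$ of distinct numbers in $(0,1)$, with $L_K=O(\sqrt K)$, such that $\RSK(z,v_1,v_2,\dots)$ is the same for all $z\in(\frac23,1)$ not occurring in $v$.
\end{proposition}

\subsection{Special case: real-valued time series}
A real stationary sequence with a continuous one-point law is reduced to the case $\gamma=1$ by applying its distribution function, which does not change the tableau. Theorems~\ref{thm:iso} and~\ref{thm:paths} then apply to:
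\begin{itemize}
\item every stationary ergodic Markov chain with a transition density;
\item every stationary ergodic sequence after adding independent i.i.d.\ noise with a density, however small;
\item every stationary ergodic Gaussian sequence with positive prediction error, including those with long memory.
\end{itemize}
In the last case (D) holds too, because a Gaussian density with mean $\mu$ and fixed variance is at most $\mathrm{const}\cdot e^{|\mu|}e^{-|x|}$.

\subsection{Special case: orbits of an expanding map}
Theorem~\ref{thm:tame} also covers some sources for which (AC) fails.

\begin{proposition}\label{prop:digits}
Let $a\ge3$ be an integer. For almost every $x\in(0,1)$ the sequence of fractional parts $x,\{ax\},\{a^2x\},\dots$ is tame. Hence \eqref{eq:inverse} recovers $x$ from its recording tableau.
\end{proposition}

We do not know whether Theorem~\ref{thm:iso} holds for all stationary ergodic sequences of distinct real numbers. Nor do we know whether (AC) alone gives almost sure convergence of the path in Theorem~\ref{thm:paths}(C).

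\subsection{Related work}
Theorem~\ref{thm:iso} solves, for $\RSK$ and a large class of sources, the problem of distinguishability by a combinatorial encoding, which Vershik \cite{Ve} discussed for Bernoulli schemes. For finite alphabets a deterministic inverse is due to O'Connell \cite{OC}, and our argument for row and column letters adapts the counting argument of \cite{Sn}. The new part is the treatment of neutral letters.

Romik and \'Sniady \cite{RS2} recently described the inverse map through the jeu de taquin forest, for a class of tableaux whose paths are assumed to have asymptotic directions. Herden et al.\ \cite{He} studied $J$ as a topological dynamical system. Dauvergne and Vir\'ag \cite{DV} proved an analogue of the i.i.d.\ theorem for the directed landscape.

Our tools are orthogonal families of chains and antichains \cite{Fr,BF}, Hammersley's first moment bound \cite{Ha}, and the soft local times of Popov and Teixeira \cite{PT}.

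\subsection{Outline of the paper}
The idea is as follows. The box $\q_1(n)$ selects a family of increasing subsequences and a family of decreasing subsequences which together cover the word. Every member of one family meets every member of the other, and both families contain the first letter. An increasing subsequence which rises above $w_1$ early must first cross the \emph{one} decreasing subsequence through $w_1$. A single monotone subsequence of a tame word is too thin to be crossed by many others. So, near the start, the increasing family covers essentially the letters smaller than $w_1$, and their number can be read from the tableau.

Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:finite} proves the inequalities for finite words. Section~\ref{sec:tame} treats tame words and Section~\ref{sec:stationary} stationary sequences. The main results are proved in Section~\ref{sec:proofs}.

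\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Greene's theorem}
In all our words no neutral letter is repeated. Under (AC) this holds almost surely. We identify subsequences with sets of positions. A subsequence is \emph{increasing} if it is weakly increasing and repeats only row letters. It is \emph{decreasing} if it is weakly decreasing and repeats only column letters. These are the chains and the antichains of a partial order on the positions, so an increasing and a decreasing subsequence share at most one position.

Let $G_k(u)$ be the largest size of a union of $k$ increasing subsequences of $u$. Let $G'_l(u)$ be the largest size of a union of $l$ decreasing ones.

\begin{fact}[{Greene \cite{Gr}; \cite[Proposition~1]{KV}}]\label{fact:greene}
If $\lambda$ is the $\RSK$ shape of $u$, then $G_k(u)=\lambda_1+\dots+\lambda_k$ and $G'_l(u)=\lambda'_1+\dots+\lambda'_l$.
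\end{fact}

The map $\iota$ given by $j\mapsto-j$ on integers and $z\mapsto1-z$ on $(0,1)$ exchanges increasing and decreasing subsequences. So it transposes shapes, and it exchanges $\alpha$ with $\beta$. The words ``by symmetry'' refer to this map.

\begin{fact}[{Sch\"utzenberger; see \cite[Lemma~4.1]{Sn}}]
The recording tableau of $u_2\cdots u_n$ is obtained from that of $u_1\cdots u_n$ by the finite jeu de taquin transformation.
\end{fact}

This gives \eqref{eq:factor} and the description of $\q_t(n)$ above. In particular $x_t(n)$ and $y_t(n)$ are weakly increasing in $n$. By Fact~\ref{fact:greene}, for $K\le n$,
\begin{equation}\label{eq:count}
\#\{t\le K:y_t(n)\le k\}=G_k(w_1\cdots w_n)-G_k(w_{K+1}\cdots w_n).
\end{equation}

When $K\le n$ are fixed and $A\subseteq[1,K]$, we write $w[A]$ for the subword on the positions $A\cup(K,n]$. The shape of $w[A]$ contains the shape of its suffix $w[\emptyset]$. Therefore $G_k(w[A])-G_k(w[\emptyset])$ is weakly increasing in $k$.

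\subsection{Cells}
For each $\delta>0$, the alphabet can be cut into finitely many intervals, each of which either is a single row or column letter or has mass at most $\delta$. We call them \emph{$\delta$-cells}. Summing over the cells shows that a tame word has $L_K\le c\sqrt K$ for all $K$, for some constant $c$.

\subsection{The limit shape}
The region $\Omega$ is bounded by the axes and the curve
\[
x+y=\tfrac2\pi\Big(u\arcsin\tfrac u2+\sqrt{4-u^2}\Big),\qquad u=x-y\in[-2,2].
\]
Let $g(y)$ be the area of the part of $\Omega$ below height $y$, so that $g'(y)$ is the width of $\Omega$ at this height. By the definition of $\omega$,
\begin{equation}\label{eq:sector}
g(y)-\tfrac12\,y\,g'(y)=z\qquad\text{for }y=\omega_y(z).
\end{equation}

\begin{fact}[{Logan and Shepp \cite{LS}, Vershik and Kerov \cite{VK}; see \cite[Section~5.2]{Sn}}]\label{fact:shape}
Let $\pi$ be a uniformly random permutation of size $n$. For all $y,\epsilon>0$ there is $d>0$ such that
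$\PP\big(|G_{\lfloor y\sqrt n\rfloor}(\pi)/n-g(y)|>\epsilon\big)=O(e^{-d\sqrt n})$.
\end{fact}

Let $\gamma>0$ and $\bar\alpha=\sum_j\alpha_j$, and put
\[
\Gamma(\sigma,\kappa)=\sigma\bar\alpha+\sigma\gamma\, g\big(\kappa/\sqrt{\sigma\gamma}\big).
\]
We say that $w$ has \emph{Plancherel growth} if, for all $0\le s<1$ and $\kappa>0$,
\begin{equation}\label{eq:growth}
\tfrac1n\,G_{\lfloor\kappa\sqrt n\rfloor}(w_{\lfloor sn\rfloor+1}\cdots w_n)\longrightarrow\Gamma(1-s,\kappa),
\end{equation}
and the symmetric statement holds for columns. Since $G_k$ is concave in $k$, this implies that the shape $\lambda$ of $w_1\cdots w_n$ satisfies
\begin{equation}\label{eq:rows}
\lambda_{\lfloor\kappa\sqrt n\rfloor}/\sqrt n\longrightarrow\sqrt\gamma\,g'(\kappa/\sqrt\gamma)\qquad(\kappa>0),
\end{equation}
and likewise for columns. This is what we mean by convergence to $\Omega$ away from the axes.

\begin{lemma}\label{lem:iid}
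An i.i.d.\ word with law $\M$ almost surely has Plancherel growth.
\end{lemma}

\begin{proof}
Let $u$ be the subword in \eqref{eq:growth} and let $u^0$ consist of its neutral letters. For $j\le k$,
\begin{align*}
G_k(u)&\ge G_{k-j}(u^0)+\#\{\text{letters }1,\dots,j\},\\
G_k(u)&\le G_k(u^0)+\#\{\text{row letters}\}+kj+\#\{\text{letters }-i\text{ with }i>j\}.
\end{align*}
Given its length, $u^0$ is ordered as a uniform permutation. Apply Fact~\ref{fact:shape}, the Borel-Cantelli lemma and the law of large numbers, and then let $j\to\infty$. By monotonicity it suffices to treat rational $s$ and $\kappa$.
\end{proof}

\section{Inequalities for finite words}\label{sec:finite}

\subsection{The two families}
Fix a word $u=u_1\cdots u_n$, and suppose that $\q_1(n)$ lies in row $k$ and column $l$. Choose $k$ disjoint increasing subsequences whose union $\Inc$ has size $G_k(u)$. Choose $l$ disjoint decreasing subsequences whose union $\Dec$ has size $G'_l(u)$.

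\begin{lemma}\label{lem:grid}
Each of the $k$ increasing subsequences meets each of the $l$ decreasing ones. Moreover $\Inc\cup\Dec=[1,n]$ and $1\in\Inc\cap\Dec$.
\end{lemma}

\begin{proof}
The box $\q_1(n)$ is a corner of the shape. So the first $k$ rows and the first $l$ columns cover the shape and have $kl$ boxes in common. Thus $|\Inc|+|\Dec|=n+kl$. But $|\Inc\cup\Dec|\le n$ and $|\Inc\cap\Dec|\le kl$, so both are equalities. Deleting the first letter lowers both $G_k$ and $G'_l$, so position $1$ belongs to $\Inc$ and to $\Dec$.
\end{proof}

Let $I_0$ and $D_0$ be the increasing and the decreasing member which contain position $1$. Put
\[
m(K)=|I_0\cap[1,K]|+|D_0\cap[1,K]|.
\]

\subsection{The key inequality}
In this subsection the letter $z=u_1$ is neutral. There are no row letters above $z$ and no column letters below it, so $I_0$ and $D_0$ are strictly monotone.

\begin{proposition}[Key inequality]\label{prop:key}
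For all $K\le n$ and $A\subseteq[1,K]$,
\[
\Big|G_k(u[A])-G_k(u[\emptyset])-\#\{t\in A:u_t<z\}\Big|\le2\,m(K)\,L_K .
\]
\end{proposition}

\begin{proof}
Call a position $t\le K$ \emph{exceptional} if $t\in\Inc$ and $u_t\ge z$, or if $t\in\Dec$ and $u_t\le z$. Let $e$ be the number of exceptional positions.

Suppose that $t\le K$, $t\in\Inc$ and $u_t\ge z$. The increasing member containing $t$ meets $D_0$ at some position $s$. If $s>t$, then $u_s\ge u_t\ge z$, which is impossible for $s\in D_0\setminus\{1\}$. So $s\le K$. Hence at most $|D_0\cap[1,K]|$ increasing members contain such a position $t$. Each of them contains at most $L_K$ such positions, as it is strictly increasing on the letters $\ge z$. Adding the symmetric bound gives $e\le m(K)L_K$.

Now let $P=A\cup(K,n]$. Any $k$ increasing subsequences contain at most $kl=|\Inc\cap\Dec|$ positions of $\Dec$. Since $\Inc\cup\Dec=[1,n]$, we get
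\[
|P\cap\Inc|\le G_k(u[A])\le|\Inc\cap\Dec|+|P\setminus\Dec|=|P\cap\Inc|+|(\Inc\cap\Dec)\setminus P| .
\]
The positions in $(\Inc\cap\Dec)\setminus P$ are exceptional, so the last term is at most $e$. The same holds with $\emptyset$ in place of $A$. Therefore $G_k(u[A])-G_k(u[\emptyset])$ differs from $|A\cap\Inc|$ by at most $e$.

Finally, a non-exceptional position $t\le K$ lies in $\Inc$ exactly when $u_t<z$. This gives a further error of at most $e$.
\end{proof}

The same argument shows that few letters fit between $D_0$ and $I_0$.

\begin{lemma}\label{lem:wedge}
Let $K\le K'\le n$. Let $p$ and $p'$ be the last letters of $D_0\cap[1,K]$ and of $I_0\cap[1,K]$. Then $u_1\cdots u_{K'}$ has at most $m(K')L_{K'}$ neutral letters strictly between $p$ and $p'$.
\end{lemma}

\begin{proof}
Let $t\le K'$ carry such a letter, and suppose $t\in\Inc$. Its increasing member meets $D_0$ at some position $s$. If $s>t$, then $u_s>u_t>p$, and hence $s\le K$. So $s\le K'$ in any case. At most $|D_0\cap[1,K']|$ members are therefore involved, and each has at most $L_{K'}$ neutral letters in $[1,K']$. The case $t\in\Dec$ is symmetric.
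\end{proof}

\subsection{Deleting small letters}
The next lemma is a form of a known property of Greene's invariants; see \cite{BF}. For a finite poset $P$, let $G_k(P)$ be the largest size of a union of $k$ chains.

\begin{lemma}\label{lem:submodular}
If $p\ne q$ are minimal elements of $P$, then
\[
G_k(P)-G_k(P-p)\le G_k(P-q)-G_k(P-p-q).
\]
\end{lemma}

\begin{proof}
Represent each element by an arc of capacity $1$ and weight $1$. Add arcs of weight $0$ and unbounded capacity: from a source to each element, from each element to each larger element and to a sink, and from the source to the sink. Then $G_k$ is the largest weight of an integer flow of value $k$.

Let $F$ be optimal for $P$, and let $F_0$ be optimal for $P-p-q$. If $F$ avoids $p$, the claim is clear. Otherwise decompose $F-F_0$ into simple cycles which agree with it in sign, and let $Z$ be the cycle through the arc of $p$. The arc of a minimal element can be entered only from the source, and $Z$ leaves the source only once. So $Z$ avoids the arc of $q$. Thus $F-Z$ is a flow for $P-p$ and $F_0+Z$ is a flow for $P-q$. Their total weight is that of $F$ and $F_0$.
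\end{proof}

\begin{lemma}\label{lem:delete}
Let $z_1$ be neutral, $K\le n$ and $A=\{t\le K:w_t>z_1\}$. Then for every $k$,
\[
\#\{t\in A:y_t(n)\le k\}\le G_k(w[A])-G_k(w[\emptyset]).
\]
\end{lemma}

\begin{proof}
Let $t\in A$. The indicator of $y_t(n)\le k$ is the contribution of the first letter to $G_k(w_t\cdots w_n)$. Delete the positions in $(t,K]\setminus A$ one at a time, from left to right. Each is minimal when it is deleted, because all remaining earlier letters exceed $z_1$. By Lemma~\ref{lem:submodular} the contribution of $w_t$ does not decrease. The resulting bounds telescope when summed over $t\in A$.
\end{proof}

\section{Tame words}\label{sec:tame}

In this section $\gamma>0$, the word $w$ is tame, and $z=w_1$ is neutral.

\begin{proposition}\label{prop:tame}
For each $\epsilon>0$ there is $R$ with the following property. If $K\ge R$, $n\ge RK$, $k=y_1(n)$ and $A\subseteq[1,K]$, then
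\[
\Big|G_k(w[A])-G_k(w[\emptyset])-\#\{t\in A:w_t<z\}\Big|\le\epsilon K .
\]
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:finite} for the word $w_1\cdots w_n$. Let $c$ satisfy $L_K\le c\sqrt K$ for all $K$. Choose $h>0$ such that $B=[z-h,z+h]$ lies in $(0,1)$ and $\limsup_K L_K(B)/\sqrt K<\epsilon/(4c)$. Put $\eta=\gamma h/(2c)$. Below, ``large $K$'' means larger than a bound which does not depend on $n$.

\emph{Step 1: $I_0$ and $D_0$ are thin at some scale.} Choose $\delta$-cells such that $\limsup_K L_K(B')/\sqrt K<\eta/4$ for every cell $B'$. Let $N$ be their number. Fix an integer $r\ge\max\{2,(4c/\eta)^2\}$, put $K_j=r^jK$, and assume $n\ge K_{2N}$.

Each of $I_0$ and $D_0$ moves from one cell to another fewer than $N$ times. So for some $1\le j\le 2N$, each of them uses at most one cell on the positions $(K_{j-1},K_j]$. With $K'=K_j$ and $K$ large,
\[
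m(K')\le2c\sqrt{K'/r}+2\cdot\tfrac\eta4\sqrt{K'}\le\eta\sqrt{K'}.
\]

\emph{Step 2: they are thin at scale $K$.} By Lemma~\ref{lem:wedge}, at most $\gamma hK'/2$ of the first $K'$ letters are neutral and lie strictly between $p$ and $p'$. Each of the intervals $(z-h,z)$ and $(z,z+h)$ contains more letters than this when $K$ is large. Since $p\le z\le p'$, it follows that $p,p'\in B$.

So all letters of $I_0$ and $D_0$ up to position $K$ lie in $B$. For large $K$ this gives $m(K)\le2L_K(B)\le\epsilon\sqrt K/(2c)$. Now apply Proposition~\ref{prop:key}.
\end{proof}

Taking $A=[1,K]$ and using \eqref{eq:count}, we obtain
\begin{equation}\label{eq:rank}
\frac1K\,\#\{t\le K:y_t(n)\le y_1(n)\}\longrightarrow\bar\alpha+\gamma z
\end{equation}
as $K\to\infty$ and $n/K\to\infty$.

\begin{proposition}[Asymptotic determinism for individual words]\label{prop:straight}
If in addition $w$ has Plancherel growth, then $\q_1(n)/\sqrt{\gamma n}\to\omega(z)$.
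\end{proposition}

\begin{proof}
Let $z'\in(0,1)$ and $\kappa=\sqrt\gamma\,\omega_y(z')$. By \eqref{eq:count}, \eqref{eq:growth} and \eqref{eq:sector},
\[
\lim_{s\to0}\lim_{n\to\infty}\frac{\#\{t\le sn:y_t(n)\le\kappa\sqrt n\}}{sn}
=\partial_\sigma\Gamma(1,\kappa)=\bar\alpha+\gamma z'.
\]
Compare this with \eqref{eq:rank} for $K=\lfloor sn\rfloor$. If $y_1(n)\le\kappa\sqrt n$ for infinitely many $n$, then $z\le z'$. If $y_1(n)\ge\kappa\sqrt n$ for infinitely many $n$, then $z\ge z'$. Since $\omega_y$ is continuous and increasing, $y_1(n)/\sqrt{\gamma n}\to\omega_y(z)$. The other coordinate follows by symmetry.
\end{proof}

\section{Stationary sequences}\label{sec:stationary}

In this section $W$ is stationary and ergodic, with one-letter law $\M$, and satisfies (AC). By the ergodic theorem, almost surely every interval $B$ has frequency $\M(B)$.

\subsection{The first rows}

\begin{lemma}\label{lem:firstrows}
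Almost surely, $\limsup_n G_j(W_1\cdots W_n)/n\le\alpha_1+\dots+\alpha_j$.
\end{lemma}

\begin{proof}
Fix $N$ $\delta$-cells. Given $j$ increasing subsequences, cut $[1,n]$ into at most $jN$ segments on each of which every subsequence uses at most one cell. On one segment, the cells consisting of a single column letter contribute at most $j$ positions. Any $j$ other cells have total mass at most $\alpha_1+\dots+\alpha_j+j\delta$. The number of letters of a segment lying in a given cell is its mass times the length of the segment, up to an error $o(n)$ which is uniform over segments. Sum over the segments and let $\delta\to0$.
\end{proof}

\subsection{Tameness}

\begin{lemma}\label{lem:dominated}
Under \emph{(D)} the word $(W_1,W_2,\dots)$ is almost surely tame. In particular this holds for i.i.d.\ letters.
\end{lemma}

\begin{proof}
Let $M_t$ be the factor in (D) for the letter $W_t$; it is determined by the earlier letters. Put $\Lambda_t=M_1+\dots+M_t$, and fix $\Lambda>0$ and an interval $B$. Comparison with an integral gives, for $r\ge1$,
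\[
\sum_{t>s:\ \Lambda_t\le\Lambda}M_t\,\frac{(\Lambda-\Lambda_t)^{r-1}}{(r-1)!}\le\frac{(\Lambda-\Lambda_s)_+^r}{r!}.
\]
Consider the strictly increasing subsequences of length $r$, with letters in $B$ greater than $x$, on positions $t>s$ with $\Lambda_t\le\Lambda$. Condition on the letters up to time $s$. By induction on $r$ and the last display, the expected number of these subsequences is at most
\[
\frac{(\Lambda-\Lambda_s)_+^r}{r!}\;\rho^{\otimes r}\{(x_1,\dots,x_r)\in B^r:x<x_1<\dots<x_r\}.
\]
With $s=0$ and no lower bound $x$, the expected number is thus at most $(\Lambda\rho(B))^r/r!^2\le(e^2\Lambda\rho(B)/r^2)^r$. The same bound holds for strictly decreasing subsequences.

Take $\Lambda=2K\,\E M$, which exceeds $\Lambda_K$ for all large $K$. By the Borel-Cantelli lemma, almost surely
\[
\limsup_K L_K(B)/\sqrt K\le2e\sqrt{2\rho(B)\,\E M}.
\]
Every interval of mass at most $\delta$ lies in one of the finitely many intervals
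\[
\{x:\ i\delta\le\M(\text{letters}<x),\ \ \M(\text{letters}\le x)\le(i+2)\delta\},\qquad 0\le i\le1/\delta,
\]
and these have mass at most $2\delta$. Apply the bound to them, for rational $\delta$, and use $\rho\ll\M$.
\end{proof}

\subsection{Comparison with independent letters}
Under (AC) alone we have no such bound on monotone subsequences. We compare $W$ with an i.i.d.\ word instead.

\begin{fact}[{Soft local times \cite[Proposition~4.1]{PT}}]\label{fact:soft}
Let $\Pi$ be a Poisson process of intensity $\M\otimes d\tau$ on $\{(x,\tau):\tau>h(x)\}$, and let $f$ be a probability density with respect to $\M$. Let $\xi$ be the least number such that the graph of $h+\xi f$ contains a point of $\Pi$. This point is almost surely unique and its first coordinate has density $f$. The variable $\xi$ is standard exponential and independent of that coordinate. Given both, the other points form a Poisson process of the same intensity above the graph of $h+\xi f$.
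\end{fact}

For an interval $B$, let $w\langle s,B,n\rangle$ be the word $w[A]$ with $K=\lfloor sn\rfloor$ and $A=\{t\le K:w_t\in B\}$.

\begin{proposition}\label{prop:compare}
For each $\eta>0$ one can couple $W$ with an i.i.d.\ word $U$ of law $\M$ and a random variable $\zeta\ge0$, with $\E\zeta\le\eta$, so that the following holds. For all $0\le s<1$, $\kappa>0$ and intervals $B$, almost surely
\[
\limsup_{n\to\infty}\frac1n\Big|G_{\lfloor\kappa\sqrt n\rfloor}(W\langle s,B,n\rangle)-G_{\lfloor\kappa\sqrt n\rfloor}(U\langle s,B,n\rangle)\Big|\le\zeta .
\]
\end{proposition}

\begin{proof}
\emph{The coupling.} Let $f_t$ be the conditional density of $W_t$ given the past, chosen jointly measurable and stationary. Sample $(W_t)_{t\le0}$, and cut the positive integers into blocks of length $b$.

For each block take a fresh Poisson process $\Pi$ on $\J\times(0,\infty)$ and start with $h=0$. At each time $t$ of the block, apply Fact~\ref{fact:soft} with $f=f_t$. Let $W_t$ be the letter of the point found, and replace $h$ by $h+\xi_tf_t$. This produces the correct law of $W$, and the $\xi_t$ are i.i.d.\ and independent of $W$. The letters of $W$ in the block are those of the points on or below the graph of the final function $h=\sum_t\xi_tf_t$.

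The corresponding block of $U$ consists of the letters of the points with $\tau\le b$, in order of increasing $\tau$. The concatenation of these blocks is an i.i.d.\ word.

\emph{Unmatched points.} Call a point \emph{unmatched} if it is used by only one of the two words. Condition on everything before the block. By Fact~\ref{fact:soft}, the number of points used only by $U$ has the same mean as $\int(b-h)_+\,d\M$. The number used only by $W$ has this mean too, since both blocks have mean length $b$. So the conditional mean number of unmatched points is a function $\psi_b$ of the past of $W$, and
\[
\E\psi_b\le2\int\E\,|h(x)-b|\,\M(dx).
\]
For almost every $x$ the sequence $\xi_tf_t(x)$ is stationary and ergodic with mean $1$. The mean ergodic theorem and dominated convergence give $\E\psi_b=o(b)$.

The numbers of unmatched points in the blocks have uniformly bounded second moments. Apply the martingale law of large numbers, and Birkhoff's theorem for $S^b$. They show that the number of unmatched points in the first $n/b$ blocks, divided by $n$, converges almost surely to a variable $\zeta_1$ with $\E\zeta_1=\E\psi_b/b$. Fix $b$ so that $\E\zeta_1\le\eta/2$.

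\emph{Reordering within blocks.} Fix $N$ $\delta$-cells with $b\delta\le\eta/2$. Call a letter of $U$ \emph{crowded} if its cell is not a single row or column letter and contains another letter of the same block of $U$. A block has on average at most $b^2\delta$ crowded letters. So they have density at most $\eta/2$.

Delete the unmatched and the crowded letters from both words. Corresponding blocks now contain the same letters, at most $b$ of them, possibly in different orders. Take an increasing subsequence of one word. There are fewer than $N$ blocks in which it uses two different cells; discard its letters in those blocks. In every other block it has at most one letter, or only copies of one row letter. What remains is therefore increasing in the other word as well. So reordering changes $G_k$ by at most $kNb$, which is $o(n)$ for $k=O(\sqrt n)$.

Finally, the positions $\lfloor sn\rfloor$ and $n$ fall in blocks whose indices in $W$ and in $U$ differ by $o(n)$. Deleting one letter changes $G_k$ by at most $1$. The claim follows with $\zeta=\zeta_1+\eta/2$.
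\end{proof}

\begin{lemma}\label{lem:growth}
If $\gamma>0$, then $W$ almost surely has Plancherel growth.
\end{lemma}

\begin{proof}
Take $B=\emptyset$ in Proposition~\ref{prop:compare} and use Lemma~\ref{lem:iid}. The upper limit of the error in \eqref{eq:growth} is a function of $W$ whose mean is at most $\eta$, for every $\eta>0$. So it vanishes almost surely. Rational $s$ and $\kappa$ suffice, and columns are treated by symmetry.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:tame}}
Formula \eqref{eq:inverse} is \eqref{eq:rank} with $\gamma=1$, and its right-hand side depends only on $T=\RSK(w)$. Shifts of a tame sequence are tame. So by \eqref{eq:factor} the same formula, applied to $J^{t-1}(T)$, gives $w_t$. \qed

\subsection{Proof of Theorem~\ref{thm:paths}}

\emph{Cases \emph{(A)} and \emph{(B)}.} By Lemma~\ref{lem:grid}, a decreasing subsequence of length $y_1(n)$ starts at the first letter. If $W_1$ is one of the row letters $1,\dots,j$, this forces $y_1(n)\le j$ for all $n$.

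Put $y_1(\infty)=\lim_n y_1(n)$. By stationarity and \eqref{eq:count},
\[
n\,\PP\big(y_1(\infty)\le j\big)\le\sum_{t\le n}\PP\big(y_t(n)\le j\big)=\E\,G_j(W_1\cdots W_n).
\]
Lemma~\ref{lem:firstrows} now gives $\PP(y_1(\infty)\le j)\le\alpha_1+\dots+\alpha_j$. So the events $\{y_1(\infty)\le j\}$ and $\{W_1\in\{1,\dots,j\}\}$ coincide almost surely, for every $j$. This proves (A), and (B) is symmetric.

\medskip
\emph{Case \emph{(C)}.} The limit shape follows from Lemma~\ref{lem:growth} and \eqref{eq:rows}. Under (D), the almost sure convergence of the path follows from Lemmas~\ref{lem:dominated} and~\ref{lem:growth} and Proposition~\ref{prop:straight}.

Now assume only (AC). Fix $z_0<z<z_1$ in $(0,1)$. Let $B$ be the set of letters greater than $z_1$, and let $k=\lfloor\sqrt{\gamma n}\,\omega_y(z_0)\rfloor$. For $0<s<1$ put
\[
H_s(w)=\limsup_{n\to\infty}\frac{G_k(w\langle s,B,n\rangle)-G_k(w\langle s,\emptyset,n\rangle)}{sn}\in[0,1].
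\]

Let $U$ be i.i.d. The word $(z,U_1,U_2,\dots)$ is almost surely tame and has Plancherel growth. By Proposition~\ref{prop:straight}, its row index $y_1(n)$ exceeds $k$ for large $n$. Apply Proposition~\ref{prop:tame} to this word, with $K=\lfloor sn\rfloor$ and with $A$ the set of positions up to $K$ whose letters lie in $B$. None of these letters is smaller than $z$, and the difference of Greene invariants is increasing in the index. Hence $H_s(U)\to0$ almost surely as $s\to0$, and so $\E H_s(U)\to0$.

Proposition~\ref{prop:compare} gives $\E H_s(W)\le\E H_s(U)+2\eta/s$ for every $\eta>0$. Therefore $\E H_s(W)\to0$ as $s\to0$.

By stationarity, and since $y_1$ is weakly increasing, for $t\le n$ we have
\[
\PP\big(W_t>z_1,\ y_t(n)\le k\big)\ge\PP\big(W_1>z_1,\ y_1(n)\le k\big).
\]
Average this over $t\le sn$. Lemma~\ref{lem:delete} and Fatou's lemma give
\[
\limsup_{n\to\infty}\PP\big(W_1>z_1,\ y_1(n)\le k\big)\le\E H_s(W).
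\]
Letting $s\to0$, we see that the left-hand side is zero.

As $z_0<z_1$ were arbitrary, on the event that $W_1$ is neutral we have
\[
\frac{y_1(n)}{\sqrt{\gamma n}}\ge\omega_y(W_1)-o(1),\qquad
\frac{x_1(n)}{\sqrt{\gamma n}}\ge\omega_x(W_1)-o(1)
\]
in probability; the second bound follows by symmetry. The box $\q_1(n)$ belongs to the shape $\lambda$ of $W_1\cdots W_n$, so $x_1(n)\le\lambda_{y_1(n)}$ and $y_1(n)\le\lambda'_{x_1(n)}$. Thus \eqref{eq:rows} and its column version give the matching upper bounds. \qed

\subsection{Proof of Theorem~\ref{thm:iso}}
Choose a sequence $(n_i)$ along which the convergence in Theorem~\ref{thm:paths}(C) is almost sure. Define $\Psi(T)=j$ if the jeu de taquin path of $T$ stabilizes in row $j$. Failing that, define $\Psi(T)=-j$ if it stabilizes in column $j$. In the remaining case, let $\Psi(T)$ be the limit of the area of the sector of $\Omega$ below the ray through $\q_1(n_i)$.

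By Theorem~\ref{thm:paths}, $\Psi(\RSK(W))=W_1$ almost surely. By \eqref{eq:factor} and stationarity, the measurable map
\[
T\longmapsto\big(\Psi(T),\Psi(JT),\Psi(J^2T),\dots\big)
\]
is almost surely a left inverse of $\RSK$. It is also a right inverse almost everywhere, because the measure on tableaux is the image of the measure on words. Together with \eqref{eq:factor}, this proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
Take a typical i.i.d.\ uniform sequence, and choose $c$ such that $L_j\le c\sqrt j$ for all $j$. Insert new letters, which decrease to $\frac12$ inside $(\frac12,\frac23)$, so that exactly $\lceil c\sqrt j\rceil$ of them precede the $j$-th old letter. The resulting sequence $v$ is equidistributed and has $L_K=O(\sqrt K)$.

Consider a longest decreasing subsequence of $v_1\cdots v_n$, and its maximal initial segment consisting of old letters above $\frac12$. If this segment is non-empty and ends with the $j$-th old letter, it has length at most $c\sqrt j$. Replace it by all new letters which precede that old letter. The subsequence stays decreasing and does not get shorter.

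So some longest decreasing subsequence starts below $\frac23$. Prepending any $z>\frac23$ therefore adds a box to the first column. Hence, for every $n$, the shape of $zv_1\cdots v_n$ does not depend on $z$. \qed

\subsection{Proof of Proposition~\ref{prop:digits}}
Let $x$ be uniform and $w_t=\{a^{t-1}x\}$. Almost surely the letters are distinct and equidistributed. Given $w_{t'}$ with $t'>t$, the letter $w_t$ is uniform on $a^{t'-t}$ equally spaced points. So it lies in an interval $V$ with conditional probability at most $|V|+a^{t-t'}$.

Let $B$ have length $\delta$, let $N=\lceil\sqrt{\delta K}\rceil$, and cut $[1,K]\times B$ into an $N\times N$ grid. A monotone subsequence lies in one of at most $2\cdot4^N$ monotone staircases of $2N-1$ rectangles. A staircase assigns an interval $V_t$ to each $t\le K$, and $\sum_t|V_t|\le4N$. The expected number of $r$-element sets of positions with $w_t\in V_t$ is at most
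\[
\sum_{t_1<\dots<t_r}|V_{t_r}|\prod_{i<r}\big(|V_{t_i}|+a^{t_i-t_{i+1}}\big)
\le\sum_{j}\binom rj\frac{(4N)^j}{j!}\,2^{j-r}\le e^{16N}\Big(\frac34\Big)^r .
\]
Here we expanded the product and used $\sum_{i\ge1}a^{-i}\le\frac12$. For $r=100N$, the sum of these bounds over all staircases is summable in $K$. So almost surely $\limsup_K L_K(B)/\sqrt K\le100\sqrt\delta$ for all intervals with rational endpoints, and hence for all intervals. \qed

\begin{thebibliography}{99}

\bibitem{BF} T.~Britz and S.~Fomin, Finite posets and Ferrers shapes, \emph{Adv. Math.} 158 (2001), 86--127.

\bibitem{DV} D.~Dauvergne and B.~Vir\'ag, The directed landscape from Brownian motion, arXiv:2405.00194.

\bibitem{Fr} A.~Frank, On chain and antichain families of a partially ordered set, \emph{J. Combin. Theory Ser. B} 29 (1980), 176--184.

\bibitem{Gr} C.~Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974), 254--265.

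\bibitem{Ha} J.~M. Hammersley, A few seedlings of research, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~1 (1972), 345--394.

\bibitem{He} D.~Herden, M.~Hunziker, J.~Meddaugh, M.~R. Sepanski et al., Chaotic and periodic behavior of jeu de taquin on infinite Young tableaux, arXiv:2605.24255.

\bibitem{KV} S.~V. Kerov and A.~M. Vershik, The characters of the infinite symmetric group and probability properties of the Robinson-Schensted-Knuth algorithm, \emph{SIAM J. Algebraic Discrete Methods} 7 (1986), 116--124.

\bibitem{LS} B.~F. Logan and L.~A. Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977), 206--222.

\bibitem{OC} N.~O'Connell, A path-transformation for random walks and the Robinson-Schensted correspondence, \emph{Trans. Amer. Math. Soc.} 355 (2003), 3669--3697.

\bibitem{PT} S.~Popov and A.~Teixeira, Soft local times and decoupling of random interlacements, \emph{J. Eur. Math. Soc.} 17 (2015), 2545--2593.

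\bibitem{RS} D.~Romik and P.~\'Sniady, Jeu de taquin dynamics on infinite Young tableaux and second class particles, \emph{Ann. Probab.} 43 (2015), 682--737.

\bibitem{RS2} D.~Romik and P.~\'Sniady, Jeu de taquin forests and the inverse infinite RSK correspondence, arXiv:2607.24018.

\bibitem{Sn} P.~\'Sniady, Robinson-Schensted-Knuth algorithm, jeu de taquin and Kerov-Vershik measures on infinite tableaux, \emph{SIAM J. Discrete Math.} 28 (2014), 598--630.

\bibitem{Ve} A.~M. Vershik, Combinatorial encoding of Bernoulli schemes and the asymptotic behavior of Young tableaux, \emph{Funct. Anal. Appl.} 54 (2020), 77--92.

\bibitem{VK} A.~M. Vershik and S.~V. Kerov, Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group, \emph{Funct. Anal. Appl.} 19 (1985), 21--31.

\end{thebibliography}

\end{document}
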